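# Frozen moments and rare-region dynamics for extended surface disorder in the quantum Ising chain

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the transverse-field Ising chain with random couplings whose deviation from a pure bulk decays as a power of the distance from the surface. The critical behaviour of all positive moments of the surface magnetization and of the surface autocorrelation function is derived rigorously. For marginal perturbations, the multiscaling exponents proposed earlier hold only up to a critical order. Beyond it they freeze, and a factor $(\ln L)^{-3/2}$ appears. Contrary to an earlier prediction, the average and typical magnetizations become discontinuous at the same amplitude. At strong disorder, rare surface clusters break the scaling relation between static and dynamic exponents. For relevant perturbations we obtain the constants in the essential singularities of the magnetization. The average autocorrelation function can nevertheless decay as a power of time, while the typical one is a stretched exponential whose exponent we determine.

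PACS: 05.50.+q, 64.60.Fr, 68.35.Rh

## 1. Introduction

At a quantum phase transition with quenched disorder, an average may be controlled by exceptional samples and bear little relation to the behaviour of a typical one. This is best understood for the transverse-field Ising chain [1–3]. On a half line and in a uniform field, its Hamiltonian is

$$
\mathcal H=-\frac12\sum_{l\ge1}\left(J_l\,\sigma^z_l\sigma^z_{l+1}+\sigma^x_l\right),\qquad J_l=e^{t+\xi_l}, \tag{1.1}
$$

with independent random variables $\xi_l$. We are interested in disorder that dies out away from the surface. The bulk is then pure, critical at $t=0$ and ordered for $t>0$.

Non-random perturbations decaying as a power of $l$ were introduced by Hilhorst and van Leeuwen (HvL) [4–6]. Turban, Karevski and Iglói [7] proposed two random versions:

$$
e^{\xi_l}=1\pm a_1l^{-\kappa}\ \text{ with equal probabilities}\qquad\text{(model \#1)}, \tag{1.2}
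$$

$$
e^{\xi_l}=1+a_2\ \text{ with probability }l^{-\kappa},\quad 1\text{ otherwise}\qquad\text{(model \#2)}. \tag{1.3}
$$

The amplitudes are non-zero and $a_2>-1$. When $|a_1|\ge1$, finitely many values in (1.2) are not positive. A negative coupling is equivalent to its absolute value, and we replace a vanishing one by any positive number.

In [7] the surface magnetization $m_{\rm s}$ was written as the product of the couplings times the magnetization of a dual chain. The second factor was assumed to scale as in the pure system. For marginal perturbations this gave continuously varying exponents. For model #2 it also gave two thresholds for surface order at $t=0$: $a_2=1/2$ for the average and $a_2=\sqrt e-1$ for typical samples.

Turban [8] applied the same assumption to all moments. He observed that it must fail somewhere, since the resulting exponents can become negative, but its range of validity remained open. For relevant perturbations in model #1 it fails already for the average, whose stretched exponential decay was found only numerically [7]. The related problem with a random bulk was treated in [9].

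In this paper the assumption is removed, for a class of distributions containing both models. For marginal perturbations we determine every positive moment of $m_{\rm s}$ up to a constant factor, equation (4.3). This proves the exponents of [7, 8] in part of the parameter range and corrects them in the rest. For relevant perturbations we obtain the exact leading singularities, (5.2) and (5.3). We also find the decay of the surface autocorrelation function, (4.9), (5.6) and (5.7), which to our knowledge had not been determined for these models.

The three regimes in (4.3) have known counterparts for branching processes in an identically distributed random environment [10, 11] and for exponential functionals of Lévy processes [12, 13]. Our use of exponential tilting and of walks conditioned to stay positive comes from that literature. Its theorems do not apply directly, because the $\xi_l$ are not identically distributed and may be lattice valued, so the estimates we need are proved here.

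Section 2 defines the class of perturbations. Section 3 gives bounds on the autocorrelation function of a single sample. Marginal disorder is treated in section 4 and relevant disorder in section 5. Section 6 contains a discussion, and the random walk estimates are derived in the appendix.

## 2. Cumulants and relevance of the perturbation

We assume that the $\xi_l$ are uniformly bounded and that

$$
\Lambda_l(q):=\ln[e^{q\xi_l}]_{\rm av}=l^{-\omega}\Lambda(q)+O(l^{-\omega-\delta_0}), \tag{2.1}
$$

with $0<\omega\le1$, $\delta_0>0$ and $\Lambda''>0$. The expansion is to hold uniformly on bounded intervals of real $q$, together with its first two derivatives. Expanding (1.2) and (1.3) gives

$$
\begin{aligned}
&\omega=2\kappa, &&\Lambda(q)=\tfrac12a_1^2\,q(q-1) &&\text{(model \#1)},\\
&\omega=\kappa, &&\Lambda(q)=e^{gq}-1,\quad g=\ln(1+a_2) &&\text{(model \#2)}.
\end{aligned} \tag{2.2}
$$

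Let

$$
S_n=\sum_{l=1}^n\xi_l,\qquad u_n=\sum_{l=1}^nl^{-\omega},\qquad b=\Lambda'(0), \tag{2.3}
$$

with $S_0=0$. The variance of $S_n$ grows in proportion to $u_n$, and Kolmogorov's strong law gives $S_n=[b+o(1)]u_n$ almost surely. The perturbation is marginal for $\omega=1$ and relevant for $\omega<1$, in agreement with the criterion of [7].

Rare samples will be selected by changing the distribution $P$ of the disorder. For a bounded sequence $q_1,\dots,q_N$ we put

$$
dP_q=\prod_{l=1}^Ne^{q_l\xi_l-\Lambda_l(q_l)}\,dP \tag{2.4}
$$

and write $[\cdots]_q$ for the corresponding average. Under $P_q$ the $\xi_l$ are still independent, with means $\Lambda_l'(q_l)$ and variances $\Lambda_l''(q_l)$. Doob's inequality therefore gives

$$
\Big[\max_{n\le N}\Big|S_n-\sum_{l\le n}l^{-\omega}\Lambda'(q_l)\Big|\Big]_q=o(u_N). \tag{2.5}
$$

Take $q_l=r$ constant. With $P_r$-probability at least $1/2$, the difference $S_n-\Lambda'(r)u_n$ is bounded by a deterministic $o(u_N)$ for all $n\le N$. We then say that the sample *follows the slope* $\Lambda'(r)$. The density in (2.4) is known on this event, so

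$$
P\big(\text{slope }\Lambda'(r)\big)\ge\exp\{-[r\Lambda'(r)-\Lambda(r)+o(1)]\,u_N\}. \tag{2.6}
$$

The same holds on any stretch of sites, with $u_N$ replaced by the increase of $u$ along the stretch, provided this increase tends to infinity.

Two further facts are used repeatedly. The first is the *maximal inequality*: a positive supermartingale starting from 1 ever exceeds $y$ with probability at most $1/y$. The second concerns the *oscillation* of $S$, its maximum minus its minimum, on a stretch where $u$ increases by a bounded amount. This oscillation has bounded exponential moments of every order, under $P$ or $P_q$, by Doob's inequality applied to exponentials of the centred sum.

Below, $c$ and $C$ are positive constants independent of sizes and times. The notation $f\asymp h$ means $ch\le f\le Ch$.

## 3. Surface magnetization and autocorrelation function

For a chain of length $L$ with its last spin fixed, Peschel's formula [5] reads

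$$
m_{\rm s}(L,t)=\Big(\sum_{n=0}^{L-1}e^{-2(S_n+nt)}\Big)^{-1/2}. \tag{3.1}
$$

Thus $m_{\rm s}(L,0)=Z_L^{-1/2}$, where $Z_L=\sum_{n<L}e^{-2S_n}$.

The autocorrelation function is considered at $t=0$. Label the sites by $n=l-1$. Let $\mathsf D_L$ be the $L\times L$ matrix with entries $1$ on the diagonal, $-J_{n+1}$ in position $(n,n+1)$ and zero elsewhere. Set $\mathsf A_L=\mathsf D_L^{\rm T}\mathsf D_L$.

By the free-fermion solution [14, 9], the excitation energies $\epsilon_\alpha$ of the free chain are the square roots of the eigenvalues of $\mathsf A_L$. The surface autocorrelation function is $\sum_\alpha\varphi_\alpha(0)^2e^{-\epsilon_\alpha\tau}$, where the $\varphi_\alpha$ are the normalized eigenvectors. Each $\mathsf A_L$ is the upper left corner of one bounded tridiagonal matrix $\mathsf A$. For the semi-infinite chain we therefore have

$$
G(\tau)=\langle0|\sigma_1^z(\tau)\sigma_1^z(0)|0\rangle=\int e^{-\epsilon\tau}\,d\mu(\epsilon), \tag{3.2}
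$$

where $\mu$ is the spectral measure of $\mathsf A^{1/2}$ at the surface site.

Let $\Delta_L=\|\mathsf D_L^{-1}\|^{-1}$ be the smallest excitation energy for length $L$. It decreases with $L$. The non-zero entries of $\mathsf D_L^{-1}$ are $e^{S_j-S_k}$, in positions $k\le j$, so that

$$
\Delta_L^{-2}\le B_L:={\rm Tr}\,\mathsf A_L^{-1}=\sum_{0\le k\le j<L}e^{2(S_j-S_k)}. \tag{3.3}
$$

If an interval $I$ lies to the left of an interval $I'$ in $[0,L)$, the corresponding block of $\mathsf D_L^{-1}$ has rank one. Its norm gives the familiar Hardy-type bound [15]

$$
\Delta_L^{-2}\ge\sum_{k\in I}e^{-2S_k}\sum_{j\in I'}e^{2S_j}. \tag{3.4}
$$

Since $\det\mathsf A_n=1$, the solution of $\mathsf A\varphi=\epsilon^2\varphi$ with $\varphi(0)=1$ is

$$
\varphi_\epsilon(n)=e^{-S_n}\det(1-\epsilon^2\mathsf A_n^{-1}). \tag{3.5}
$$

These are the orthonormal polynomials of $\mu$ in the variable $\epsilon^2$.

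At $\epsilon=\Delta_L$ the determinant lies between 0 and 1 for $n<L$. The lowest normalized eigenvector of $\mathsf A_L$ thus has surface weight at least $1/Z_L$. The off-diagonal entries of $\mathsf A$ are non-positive, so $(e^{-s\mathsf A})_{00}\ge(e^{-s\mathsf A_L})_{00}$ for $s\ge0$. Moreover $e^{-\tau\sqrt x}$ is a superposition of the functions $e^{-sx}$ with positive weights. It follows that, for every $L$,

$$
G(\tau)\ge\frac{e^{-\Delta_L\tau}}{Z_L}. \tag{3.6}
$$

An upper bound comes from the classical Christoffel function argument [16]. Suppose $\epsilon^2\le\Delta_L^2/2$. Using $1-x\ge e^{-2x}$ for $0\le x\le1/2$, the determinant in (3.5) is at least $e^{-2\epsilon^2B_L}$ for all $n\le L$ and all energies up to $\epsilon$. On that range of energies the polynomial $\sum_{n\le L}e^{-S_n}\varphi_{\epsilon'}(n)$ is therefore at least $Z_{L+1}e^{-2\epsilon^2B_L}$. Its square has integral $Z_{L+1}$, whence

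$$
\mu([0,\epsilon])\le\frac{e^{4\epsilon^2B_L}}{Z_{L+1}}\qquad(\epsilon^2\le\Delta_L^2/2). \tag{3.7}
$$

By (3.3), the single condition $\epsilon^2B_L\le1/2$ implies $\mu([0,\epsilon])\le e^2/Z_{L+1}$. We combine this with

$$
G(\tau)\le\mu([0,\epsilon])+e^{-\epsilon\tau}. \tag{3.8}
$$

Unless stated otherwise we take $\epsilon=(\ln\tau)^2/\tau$, so that the last term decays faster than any power.

## 4. Marginal surface disorder

In this section $\omega=1$. Define

$$
Y_n=S_n-\tfrac12\ln(n+1),\qquad\psi(q)=\Lambda(q)-\tfrac12q. \tag{4.1}
$$

Then $Z_L=\sum_{n<L}e^{-2Y_n}/(n+1)$, and for $k\le j$ the average of $e^{q(Y_j-Y_k)}$ is of order $[(j+1)/(k+1)]^{\psi(q)}$.

Almost surely $Y_n=[b-\frac12+o(1)]\ln n$. For $b>1/2$ the sum $Z_\infty$ converges, and almost every sample has an ordered surface at $t=0$. From now on we suppose $b\le1/2$. The *typical* behaviour is then $m_{\rm s}(L,0)=L^{-(1/2-b)+o(1)}$, as predicted in [7].

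We turn to the *average* of $m_{\rm s}^p$, for any $p>0$. Let

$$
x(p)=-\min_{0\le q\le p}\psi(q). \tag{4.2}
$$

We shall prove that

$$
[m_{\rm s}^p(L,0)]_{\rm av}\asymp\frac{L^{-x(p)}}{(\ln L)^{\theta}},\qquad
\theta=\begin{cases}0&\psi'(p)<0,\\ 1/2&\psi'(p)=0\ \text{ or }\ b=1/2,\\ 3/2&\psi'(p)>0\ \text{ and }\ b<1/2.\end{cases} \tag{4.3}
$$

The same estimate holds for $m_{\rm s}(\infty,t)$ as $t\to0^+$, with $L$ replaced by $1/t$.

Put $N=L-1$ and $T=\ln L$. In the off-critical problem take $L=\lceil1/t\rceil$, so that $m_{\rm s}(\infty,t)\le eZ_L^{-1/2}$. Given $\xi_1,\dots,\xi_N$, the terms $n>N$ in (3.1) have total mean at most

$$
Ce^{-2S_N}\sum_{n>N}\Big(\frac{n+1}{L}\Big)^{\Lambda(-2)}e^{-2nt}\le Ce^{-2Y_N}.
$$

By Jensen's inequality, both statements follow from an upper bound on $[Z_L^{-p/2}]_{\rm av}$ and a lower bound on $[W^{-p/2}]_{\rm av}$, where $W=Z_L+e^{-2Y_N}$.

Let $q$ be the minimizer in (4.2), and use it as a constant tilt. For any non-negative function $F$ of the first $N$ couplings,

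$$
[F]_{\rm av}\asymp L^{-x(p)}\,[e^{-qY_N}F]_q. \tag{4.4}
$$

Consider first $\psi'(p)<0$, where $q=p$. Keeping only the terms $n\ge N/2$ of $Z_L$ gives $e^{-pY_N}Z_L^{-p/2}\le Ce^{pR}$, with $R$ the oscillation of $Y$ on these sites. This has a bounded average.

For the lower bound choose $r>0$ such that $\gamma=[\psi(p)-\psi(p+r)]/r$ is positive. Under $P_p$, the quantity $e^{r(Y_N-Y_n)}[L/(n+1)]^{r\gamma}$ is a martingale in decreasing $n$, up to deterministic factors bounded above and below. By the maximal inequality, with probability at least $1/2$ we have $e^{Y_N-Y_n}\le C[(n+1)/L]^\gamma$ for all $n$. On this event $e^{2Y_N}W\le C$. This proves (4.3) with $\theta=0$.

In all other cases $\psi'(q)=0$. Under $P_q$, $Y_n$ then differs by a bounded deterministic amount from a centred walk $M_n$, which we substitute for it. The steps of $M$ are bounded and independent, and the variance of $M_j-M_k$ is $\Lambda''(q)\ln[(j+1)/(k+1)]+O(1)$.

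For any such walk, with total variance $V$, the appendix gives

$$
\big[e^{-\alpha(M_{\rm end}+y)};\ \min M\ge-y\big]_q\le\frac{C(1+y)}{(1+V)^{\theta_\alpha}}\qquad(y\ge0). \tag{4.5}
$$

The semicolon restricts the average to the event that follows it. The exponent is $\theta_\alpha=3/2$ for $\alpha>0$, and $\theta_0=1/2$. The value of $\theta$ claimed in (4.3) is $\min(\theta_{p-q},\theta_q)$, and at least one of these two numbers equals $3/2$.

For the upper bound, cut $[0,N]$ into $i_0\asymp T$ blocks $[n_i,n_{i+1}]$. We take $n_i=2^i-1$ for $i<i_0$ and $n_{i_0}=N$, where $2^{i_0}\le L<2^{i_0+1}$. Let $R_i$ be the oscillation of $M$ in block $i$.

Suppose the minimum $\underline M$ of the walk is reached in block $i$. That block alone gives $Z_L\ge c\,e^{-2\underline M-2R_i}$. Since $\underline M$ is at most $M_{n_i}$ and at most $M_{n_{i+1}}$,

$$
e^{-qM_N}Z_L^{-p/2}\le Ce^{pR_i}\,e^{-(p-q)(M_0-M_{n_i})}\,e^{-q(M_N-M_{n_{i+1}})}.
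$$

The walk read backwards from $n_i$ and the walk read forwards from $n_{i+1}$ both stay at or above $-R_i$. They are independent of each other and of $R_i$. Applying (4.5) to each, we obtain

$$
[e^{-qM_N}Z_L^{-p/2}]_q\le C\sum_{i<i_0}\frac{[(1+R_i)^2e^{2pR_i}]_q}{(1+i)^{\theta_{p-q}}(i_0-i)^{\theta_q}}\le CT^{-\theta}.
$$

For the lower bound, let $\mathcal E$ be the event $\min M\ge-1$ if $q=0$. If $0<q<p$, require in addition that $M_N\le w$, with $w$ the constant in (A.3). By (A.1) and (A.3), $P_q(\mathcal E)\ge cT^{-\theta}$. Also $e^{-qM_N}\ge c$ on $\mathcal E$.

Write $s=\ln(n+1)$. Given $M_n=y-1$, the conditions on the later steps have probability at most $C(1+y)(1+T-s)^{-\theta}$, by (4.5). A second use of (4.5), on the first $n$ steps, gives

$$
[e^{-2M_n};\mathcal E]_q\le C(1+s)^{-3/2}(1+T-s)^{-\theta}.
$$

Summing over $n$ with weights $1/(n+1)$ yields $[W;\mathcal E]_q\le CT^{-\theta}$. The conditional mean of $W$ on $\mathcal E$ is thus bounded, and Jensen's inequality gives $[e^{-qM_N}W^{-p/2}]_q\ge cT^{-\theta}$.

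If $q=p$, the factor $e^{-pM_N}$ changes $M_n$ into $M_n-M_N$ inside $W$. The argument for $q=0$ then applies to the reversed walk. This completes the proof of (4.3).

Let $q^*$ be the zero of $\psi'$, with $q^*=\infty$ if there is none. The exponent $x(p)$ is constant for $p\ge q^*$, which is what we mean by freezing. For the two models,

$$
x(p)=\begin{cases}\frac p2\,[1-(p-1)a_1^2]&p\le q^*,\\[2pt] \dfrac{(1+a_1^2)^2}{8a_1^2}&p\ge q^*,\end{cases}\qquad q^*=\frac{1+a_1^2}{2a_1^2}\qquad\text{(model \#1)}, \tag{4.6}
$$

$$
x(p)=\begin{cases}\frac p2+1-(1+a_2)^p&p\le q^*,\\[2pt] 1-\dfrac{1+\ln2g}{2g}&p\ge q^*,\end{cases}\qquad q^*=-\frac{\ln2g}{g}\qquad\text{(model \#2)}. \tag{4.7}
$$

The last formula for $q^*$ applies when $0<g\le1/2$. For $g<0$ one has $q^*=\infty$.

The first lines of (4.6) and (4.7) are $p$ times the exponents of [8], which are therefore valid precisely for $p\le q^*$. For the average magnetization, the value $1/2$ of [7] in model #1 holds for $a_1^2\le1$. The value $1/2-a_2$ in model #2 holds until $(1+a_2)\ln(1+a_2)=1/2$, that is, up to $a_2\simeq0.4215$.

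Beyond this point the exponent of model #2 stays positive until $a_2=\sqrt e-1$, where $[m_{\rm s}]_{\rm av}\asymp(\ln L)^{-1/2}$. There is consequently a single threshold for surface order,

$$
b=\tfrac12,\qquad\text{i.e.}\quad a_2=\sqrt e-1\ \text{ in model \#2}, \tag{4.8}
$$

and the transition is still continuous at the threshold. The correction to the exponent of [7] is largest at $a_2=1/2$, where it is about $0.025$. Its small size may explain why the simulations of [7] did not reveal it.

Next we consider the autocorrelation function. Isotropic scaling would give the exponent $x(2p)$ for its $p$th moment. We show instead that

$$
[G^p(\tau)]_{\rm av}=\tau^{-\eta(p)+o(1)},\qquad\eta(p)=\min\{x(2p),\rho\},\qquad\rho=\sup_{r\ge0}\min\{r,-\psi(r)\}. \tag{4.9}
$$

For the upper bound take $L=\lceil\tau\rceil$. If $\epsilon^2B_L\le1/2$, then $\mu([0,\epsilon])\le e^2/Z_L$. By (4.3), such samples contribute at most $C\tau^{-x(2p)}$.

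Otherwise let $L'\le L$ be the first length with $\epsilon^2B_{L'}>1/2$. Equation (3.7), applied at $L'-1$, gives $\mu([0,\epsilon])\le e^2/Z_{L'}$. We also have

$$
B_{L'}\le(1+\ln L)^2\max_{k\le j<L'}(j+1)^2e^{2(Y_j-Y_k)}.
$$

Hence some pair $k\le j<L'$ satisfies $(j+1)e^{Y_j-Y_k}\ge\tau^{1-o(1)}$.

Classify this pair by the conditions $2^i\le k+1<2^{i+1}$ and $2^{i'}\le j+1<2^{i'+1}$. Put $s=i\ln2$ and $s'=i'\ln2$, so that $0\le s\le s'\le T$. Then $Z_{L'}\ge Z_{2^i}$. The variable $Z_{2^i}$ involves only the $\xi_l$ with $l<2^i$, and the differences $Y_j-Y_k$ involve only the others.

For $r\ge0$, the maximum of $e^{r(Y_j-Y_k)}$ over the class has average at most $Ce^{(s'-s)\psi(r)}$. Indeed, $Y_j-Y_k$ is bounded by the oscillations in the two blocks plus the increment between them, and these are independent. If $i=i'$, one oscillation suffices. By (4.3) and Markov's inequality, the class contributes at most

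$$
\tau^{o(1)}\exp\big[-s\,x(2p)+(s'-s)\psi(r)-(T-s')r\big]\le\tau^{-\min\{x(2p),\,-\psi(r),\,r\}+o(1)}.
$$

There are $O(T^2)$ classes. Optimizing over $r$ gives the upper bound in (4.9).

For the lower bound we use samples that follow the slope $\Lambda'(r)$ up to a length $L$. By (2.6) their probability is at least $L^{\psi(r)-r\psi'(r)-o(1)}$. For these samples $Y_n=\psi'(r)\ln(n+1)+o(\ln L)$ for all $n<L$. Below, $\delta>0$ is arbitrarily small.

First let $r=q$ be the minimizer of $\psi$ on $[0,2p]$. Then $\psi'(q)\le0$ and $(2p-q)\psi'(q)=0$. The samples have $Z_L\le L^{-2\psi'(q)+o(1)}$. Equation (3.4), with $I=[L/4,L/2)$ and $I'=[L/2,L)$, gives $\Delta_L\le L^{-1+o(1)}$. Choosing $L\simeq\tau^{1+\delta}$ in (3.6), we find

$$
[G^p]_{\rm av}\ge L^{\psi(q)+(2p-q)\psi'(q)-o(1)}=\tau^{-(1+\delta)x(2p)-o(1)}.
$$

This proves (4.9) when $\rho\ge x(2p)$.

Now suppose $\rho<x(2p)=-\psi(q)$. The definition of $\rho$ forces $\psi(q)+q<0$. Since $\rho$ is finite, $\psi(r)+r$ must vanish at some $r>q$. At that point $r=-\psi(r)\le\rho<-\psi(q)$, and convexity gives $\psi'(r)>0$.

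Samples following the slope $\Lambda'(r)$ now have $Z_L=L^{o(1)}$. With $I=\{0\}$ and $I'=[L/2,L)$, equation (3.4) gives $\Delta_L\le L^{-1-\psi'(r)+o(1)}$. Choose $L$ such that $L^{1+\psi'(r)}\simeq\tau^{1+\delta}$. By (3.6), these samples have $G(\tau)=\tau^{-o(1)}$. Their probability is at least

$$
L^{-r[1+\psi'(r)]-o(1)}\ge\tau^{-(1+\delta)\rho-o(1)},
$$

which completes the proof of (4.9).

In model #2, $\psi(r)+r\ge0$ for all $r\ge0$ when $g>0$, and $\rho=\infty$ when $g<0$. In both cases $\eta(p)=x(2p)$. In model #1, $\rho=-\psi(q^*)$ for $a_1^2\le3$, and $\rho=1-a_1^{-2}$ for $a_1^2\ge3$. The average autocorrelation function thus decays with the exponent

$$
\eta(1)=\begin{cases}1-a_1^2&a_1^2\le1/3,\\[2pt] \dfrac{(1+a_1^2)^2}{8a_1^2}&1/3\le a_1^2\le3,\\[4pt] 1-a_1^{-2}&a_1^2\ge3\end{cases}\qquad\text{(model \#1)}. \tag{4.10}
$$

This expression is invariant under $a_1\to1/a_1$. For $a_1^2>3$ it is strictly smaller than the static exponent $x(2)$.

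The typical decay is simpler. Almost surely $Z_L=L^{1-2b+o(1)}$, and (3.3) and (3.4) give $B_L=L^{2+o(1)}$ and $\Delta_L=L^{-1+o(1)}$. Taking $L\simeq\tau^{1+\delta}$ in (3.6) and $L\simeq\tau^{1-\delta}$ in (3.7) shows that

$$
G(\tau)=\tau^{-(1-2b)+o(1)}\qquad\text{almost surely}. \tag{4.11}
$$

## 5. Relevant surface disorder

Let now $\omega<1$, so that $u_n\simeq n^{1-\omega}/(1-\omega)$. For $b>0$ the sum $Z_\infty$ converges almost surely and the surface is ordered at $t=0$. We suppose $b<0$, which covers model #1 and, for $a_2<0$, model #2. The strong law then gives the typical behaviour $\ln m_{\rm s}(L,0)\simeq b\,u_L$.

We treat the finite-size and off-critical moments together. In the first case $t=0$ and $N=L-1$. In the second case $L=\infty$ and $N=\lceil C_0t^{-1/\omega}\rceil$. The constant $C_0$ is so large that $\Lambda_l(-2)\le t$ and $|b|\,l^{-\omega}\le t$ for $l>N$.

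Let $\underline S=\min_{n\le N}(S_n+nt)$. Then $m_{\rm s}\le e^{\underline S}$, and the terms $n\le N$ in (3.1) add up to at most $(N+1)e^{-2\underline S}$. In the off-critical case the remaining terms have conditional mean at most $t^{-1}e^{-2\underline S}$. Jensen's inequality therefore gives

$$
\ln[m_{\rm s}^p]_{\rm av}=\ln[e^{p\underline S}]_{\rm av}+O(\ln N).
$$

Let $q_l$ minimize $l^{-\omega}\Lambda(q)+tq$ on $[0,p]$, for $1\le l\le N$. This sequence is non-increasing. With the conventions $q_0=p$ and $q_{N+1}=0$, summation by parts gives

$$
\sum_{l=1}^Nq_l(\xi_l+t)=\sum_{n=0}^N(q_n-q_{n+1})(S_n+nt)\ge p\,\underline S.
$$

Hence $\ln[e^{p\underline S}]_{\rm av}\le\sum_l[\Lambda_l(q_l)+tq_l]$.

In the other direction, Jensen's inequality under $P_q$ yields

$$
\ln[e^{p\underline S}]_{\rm av}\ge p\,[\underline S]_q-\sum_{l=1}^N\big[q_l\Lambda_l'(q_l)-\Lambda_l(q_l)\big].
$$

The drift $d_l=l^{-\omega}\Lambda'(q_l)+t$ is non-positive where $q_l=p$, zero where $0<q_l<p$, and non-negative where $q_l=0$. These ranges occur in that order, so $p\min_n\sum_{l\le n}d_l=\sum_lq_ld_l$. By (2.5), this sum equals $p[\underline S]_q$ up to $o(u_N)$. The two bounds therefore agree:

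$$
\ln[m_{\rm s}^p]_{\rm av}=\sum_{l=1}^N\min_{0\le q\le p}\big[l^{-\omega}\Lambda(q)+tq\big]+o(N^{1-\omega}). \tag{5.1}
$$

At the critical point this becomes

$$
\ln[m_{\rm s}^p(L,0)]_{\rm av}\simeq\frac{L^{1-\omega}}{1-\omega}\min_{0\le q\le p}\Lambda(q). \tag{5.2}
$$

Off criticality, we write the minimum in (5.1) as $\int_0^p\min\{0,l^{-\omega}\Lambda'(q)+t\}\,dq$ and sum over $l$ first. The result is

$$
\ln[m_{\rm s}^p(\infty,t)]_{\rm av}\simeq-\frac{\omega}{1-\omega}\,t^{-(1-\omega)/\omega}\int_0^p\big(\max\{0,-\Lambda'(q)\}\big)^{1/\omega}dq. \tag{5.3}
$$

In model #1 all moments with $p\ge1/2$ share the same leading behaviour:

$$
\ln[m_{\rm s}^p(L,0)]_{\rm av}\simeq-\frac{a_1^2\,L^{1-2\kappa}}{8(1-2\kappa)},\qquad
\ln[m_{\rm s}^p(\infty,t)]_{\rm av}\simeq-\frac{2\kappa^2}{1-4\kappa^2}\Big(\frac{a_1^2}{2}\Big)^{1/(2\kappa)}t^{1-1/(2\kappa)}. \tag{5.4}
$$

The first formula proves the law $L^{1-2\kappa}$ observed numerically in [7]. Its coefficient is one quarter of the typical one. In model #2 there is no freezing:

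$$
\ln[m_{\rm s}^p(L,0)]_{\rm av}\simeq\frac{e^{gp}-1}{1-\kappa}\,L^{1-\kappa},\qquad
\ln[m_{\rm s}^p(\infty,t)]_{\rm av}\simeq-\frac{\kappa^2|g|^{1/\kappa-1}}{1-\kappa}\,(1-e^{gp/\kappa})\,t^{1-1/\kappa}. \tag{5.5}
$$

For $p=1$ the first formula confirms the prediction of [7].

We now come to the autocorrelation function. Let $r_0$ be the positive zero of $\Lambda$, with $r_0=\infty$ if there is none, and put $z=1/r_0$. We shall show that, for every $p>0$,

$$
\lim_{\tau\to\infty}\frac{\ln[G^p(\tau)]_{\rm av}}{\ln\tau}=-\frac1z, \tag{5.6}
$$

whereas almost surely

$$
\lim_{\tau\to\infty}\frac{\ln[-\ln G(\tau)]}{\ln\tau}=\frac{1-\omega}{1+(1-\omega)z}. \tag{5.7}
$$

For the upper bound in (5.6), take $L=\lceil(\ln\tau)^{2/(1-\omega)}\rceil$. By (5.2), $[Z_L^{-p}]_{\rm av}$ decays faster than any power of $\tau$. The samples with $\epsilon^2B_L\le1/2$ are therefore negligible.

For $0<r<r_0$ we have $\Lambda_l(r)<0$ at large $l$, so $[e^{r(S_j-S_k)}]_{\rm av}\le C$ for all $k\le j$. Since $B_L$ has at most $L^2$ terms, Markov's inequality gives

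$$
P(\epsilon^2B_L>1/2)\le CL^2(\epsilon L)^r=\tau^{-r+o(1)}.
$$

Letting $r\to r_0$ proves the upper bound, and settles the case $z=0$.

For the lower bound when $r_0<\infty$, choose $L$ such that $\Lambda'(r_0)\,u_L\simeq(1+\delta)\ln\tau$. By (2.6), a sample follows the slope $\Lambda'(r_0)>0$ with probability at least $\tau^{-(1+\delta)r_0-o(1)}$. It then has $Z_L=\tau^{o(1)}$ and $\Delta_L\le e^{-S_{L-1}}\le1/\tau$. Equation (3.6) gives $G(\tau)=\tau^{-o(1)}$, and (5.6) follows.

The typical decay depends on the smallest gap produced by the first $L$ sites. Put $\zeta=\omega+(1-\omega)z$. We claim that, almost surely,

$$
\Delta_L=L^{-\zeta+o(1)},\qquad B_L\le L^{2\zeta+1-\omega+o(1)}. \tag{5.8}
$$

Fix $0<r<r_0$ and $\gamma>0$ with $\Lambda(r)+r\gamma<0$, and set $\tilde S_n=S_n+\gamma u_n$. Beyond a fixed site, $e^{r\tilde S_n}$ is a supermartingale. Cut $[0,L]$ into $O(L^{1-\omega})$ stretches on which $u$ increases by a bounded amount.

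A rise of $\tilde S$ starting in a given stretch is at most the oscillation there plus the largest rise from its right end. These two variables are independent. The maximal inequality therefore gives

$$
P\Big(\max_{k\le j<L}(\tilde S_j-\tilde S_k)\ge h\Big)\le CL^{1-\omega}e^{-rh}.
$$

Take $h=r^{-1}(1-\omega+\delta)\ln L$ and apply the Borel–Cantelli lemma along $L=2^i$. Almost surely, for all large $L$ and all $k\le j<L$,

$$
e^{S_j-S_k}\le CL^{(1-\omega+\delta)/r}\exp[-\gamma(j-k)L^{-\omega}].
$$

The row and column sums of $\mathsf D_L^{-1}$, and hence its norm, are at most $CL^{\omega+(1-\omega+\delta)/r}$. Similarly $B_L\le CL^{1+\omega+2(1-\omega+\delta)/r}$. Letting $r\to r_0$ and $\delta\to0$ gives the bound on $B_L$ and the lower bound on $\Delta_L$.

For the upper bound on $\Delta_L$, suppose first $z>0$. Between $L/2$ and $L$ there is room for $L^{1-\omega-o(1)}$ disjoint stretches, on each of which $u$ increases by

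$$
\frac{(1-\omega-\delta)\ln L}{r_0\Lambda'(r_0)}+O(1).
$$

By (2.6), each of them independently follows the slope $\Lambda'(r_0)$ with probability at least $L^{-(1-\omega-\delta)-o(1)}$. The probability that none does is summable in $L$. So almost surely, for all large $L$, there is a stretch along which $S$ rises by $[z(1-\omega-\delta)+o(1)]\ln L$. Taking its first and last $\lfloor L^\omega\rfloor$ sites as $I$ and $I'$ in (3.4) gives $\Delta_L\le L^{-\zeta+z\delta+o(1)}$.

If $z=0$, use instead two adjacent intervals of $\lfloor L^\omega\rfloor$ sites ending at $L$. The oscillation of $S$ on them has bounded exponential moments of every order, so it is almost surely $o(\ln L)$. This proves (5.8).

Finally choose $L$ such that $L^{1-\omega+\zeta}\simeq\tau$, and recall that $\ln Z_L\simeq2|b|u_L$ almost surely. Equations (3.6) and (5.8) give $-\ln G\le L^{1-\omega+o(1)}$.

For the converse take $\epsilon=L^{-\zeta-\delta}$. Then $\epsilon^2\le\Delta_L^2/2$ and $\epsilon^2B_L=o(L^{1-\omega})$. Equations (3.7) and (3.8) give $-\ln G\ge L^{1-\omega-\delta-o(1)}$. Since $1-\omega+\zeta=1+(1-\omega)z$, this proves (5.7).

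In model #1 we have $z=1$ for every amplitude and every $0<\kappa<1/2$. Hence

$$
[G(\tau)]_{\rm av}=\tau^{-1+o(1)},\qquad G(\tau)=\exp\big[-\tau^{(1-2\kappa)/(2-2\kappa)+o(1)}\big]\ \text{ almost surely}\qquad\text{(model \#1)}. \tag{5.9}
$$

In model #2 with $a_2<0$ we have $z=0$. The average then decays faster than any power, and the exponent in (5.7) is $1-\kappa$.

## 6. Discussion

The freezing in (4.3) has a simple origin. The $p$th moment of the product of the couplings is dominated by samples that follow the slope $\Lambda'(p)$. Once this slope exceeds $1/2$, these samples look like HvL chains with an ordered surface. Their magnetization cannot exceed one, so the factorization used in [7, 8] overestimates their contribution. The dominant samples are then those that stay at the threshold of order, and they are the same for all $p>q^*$.

The dynamics is also sensitive to a second kind of rare sample. A strongly coupled cluster at the surface can keep its orientation for a time $\tau$ while being much shorter than $\tau$. For marginal disorder its length is a power of $\tau$ smaller than one, and such clusters take over when $\rho<x(2p)$. For relevant disorder its length is only a power of $\ln\tau$, and they dominate every moment as soon as $z>0$.

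This is the mechanism of Griffiths–McCoy singularities, here acting at the critical point of a pure bulk. The condition $\Lambda(1/z)=0$ is the analogue of the equation $[(J/h)^{1/z}]_{\rm av}=1$ for the Griffiths phase of the homogeneously random chain [17]. Setting $\omega=0$ formally in (5.7) returns the typical exponent $1/(1+z)$ proposed for that phase [3, 18]. The exponent 1 in (5.9) is also the limit of the marginal exponent (4.10) as $a_1\to\infty$.

These results delimit the description by effective non-random HvL chains suggested in [7]. It gives the typical magnetization correctly to leading order, and the marginal moments below the freezing point. It misses the frozen moments and the cluster-dominated autocorrelations. For relevant perturbations in model #1 it fails even for the typical autocorrelation function, because (5.7) depends on $z$, which the mean of $\ln J_l$ does not determine.

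We have not determined the amplitudes in (4.3) or the subleading factors in (4.9) and (5.6). The surface energy density and the borderline relevant case $b=0$, which occurs in neither model, are also left open.

## Appendix. Walks confined to a half line

Let $M_0=0,M_1,\dots,M_N$ have independent centred steps bounded by $K$. Write $V_n={\rm var}\,M_n$ and $V=V_N$, and let $\mathcal S_y$ be the event $\min_nM_n\ge-y$. Averages are denoted by $\langle\cdots\rangle$, and constants depend only on $K$. For $y,y'\ge0$ we prove

$$
P(\mathcal S_y)\le\frac{C(1+y)}{\sqrt{1+V}},\qquad P(\mathcal S_1)\ge\frac{c}{\sqrt{1+V}}, \tag{A.1}
$$

$$
P(\mathcal S_y,\ y'\le M_N+y\le y'+1)\le\frac{C(1+y)(1+y')}{(1+V)^{3/2}}. \tag{A.2}
$$

For a suitable constant $w$ and all large $V$, we also prove

$$
P(\mathcal S_1,\ M_N\le w)\ge cV^{-3/2}. \tag{A.3}
$$

Equation (4.5) follows from (A.1) when $\alpha=0$, and by summing (A.2) over integer $y'$ when $\alpha>0$. The methods are standard. The proof of (A.1) follows an idea of [19], and related estimates for integer-valued steps appear in [20].

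We use two classical results. Harris's inequality says that increasing functions of independent variables are positively correlated. The Berry–Esseen theorem says that a sum of our steps with variance $v$ has a distribution function within $CK/\sqrt v$ of the Gaussian one.

In particular, an interval of length $a\ge1$ has probability at most $Ca/\sqrt v$. If $w$ is a large enough constant and $v$ is large, an interval of length $w$ lying within $2\sqrt v$ of the origin has probability at least $2/\sqrt v$.

Let $\sigma$ be the first time that $M<-y$. Optional stopping gives

$$
y\le\langle M_N+y;\mathcal S_y\rangle\le y+K. \tag{A.4}
$$

By Harris's inequality the middle term is at least $P(\mathcal S_y)\langle\max(M_N,0)\rangle$. The last average is at least $c\sqrt V$ for large $V$. This proves the upper bound in (A.1), which is trivial for bounded $V$.

Using that bound with $y=1$, we get

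$$
\langle(M_N+1)^2;\mathcal S_1\rangle\le1+\sum_n(V_n-V_{n-1})P(\sigma\ge n)\le C\sqrt{1+V}.
$$

Together with (A.4), the Cauchy–Schwarz inequality gives the lower bound in (A.1).

For (A.2) we may take $V$ large and cut the walk into three parts of variance $V/3+O(1)$. The first part must stay at or above $-y$. The last part, read backwards, must stay at or above $-y'-1$. Given both, the middle increment must fall in a prescribed unit interval. Multiplying the three bounds proves (A.2).

For (A.3) use the same three parts. By Harris's inequality and (A.1), the first part stays at or above $-1$ and ends above $\sqrt V$ with probability at least $c/\sqrt V$. By (A.4), this remains true, with a smaller $c$, if its final height $h$ is restricted to $[\sqrt V,\lambda\sqrt V]$ for a large constant $\lambda$. The same applies to the last part read backwards, with final height $h'$.

It now suffices that the middle part go from $h$ to the window $[h',h'+w]$ without becoming negative. We show that this has probability at least $c/\sqrt V$.

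Separate from the middle part a final portion of variance $v=\delta V+O(1)$. By the invariance principle, the earlier portion stays positive and ends within $\sqrt v$ of $h'$ with probability at least $c_\delta>0$, uniformly in $h$ and $h'$. From there, the final portion ends in the window with probability at least $2/\sqrt v$.

Suppose it ends in the window after becoming negative. Then either its first half, or its second half read backwards, must move by more than $\sqrt V/2$. By Kolmogorov's inequality this has probability at most $C\delta$. Given that half, the other half reaches the window with probability at most $Cw/\sqrt v$. For a small fixed $\delta$ the loss is less than $1/\sqrt v$, and (A.3) follows.
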